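\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Unitary and quaternionic normal holonomy]{Unitary and quaternionic normal holonomy: commuting Hessians and Wolf cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real submanifolds of Euclidean space whose normal holonomy lies in $U(k)$ or in $Sp(k)Sp(1)$, with no assumption of non-transitivity. In the unitary case we determine all analytic germs. An explicit formula puts them in bijection with $k$-tuples of holomorphic functions whose Hessians commute.

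In the quaternionic case we construct minimal cones with normal holonomy $Sp(k)Sp(1)$ over every Wolf space except those of $SU(3)$ and $E_8$. We prove that the construction gives, locally, all submanifolds with quaternionic normal holonomy whose shape operators satisfy a superminimality condition.

We also classify the complete superminimal submanifolds. Euclidean space has none. Those in spheres form three families of sphere bundles, over $\C P^2$, $S^4$ and $\HH P^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a submanifold of $\R^N$ or of a sphere, and let $Hol^*(M,\nabla^\perp)$ be the restricted holonomy group of its normal connection. By the Normal Holonomy Theorem of Olmos \cite{Ol}, this group acts, up to a trivial summand, as the isotropy representation of a symmetric space, that is, as an $s$-representation. The $s$-representations that are transitive on the unit sphere are those of
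\[ SO(k),\qquad U(k),\qquad Sp(k)Sp(1),\qquad Spin(9). \]

Work on Berger type theorems has concentrated on the non-transitive groups. For complex submanifolds they are understood. The complete case is due to Console, Di Scala and Olmos \cite{CDO}, and Di Scala and Vittone \cite{DV} showed that the irreducible local examples are Mok's characteristic varieties. For homogeneous real submanifolds see \cite{OR}.

In Riemannian geometry, however, Berger's theorem is where the subject begins: the geometries of special holonomy belong to the \emph{transitive} groups. This leads to the question of which submanifolds have normal holonomy in $U(k)$ or in $Sp(k)Sp(1)$. Complex submanifolds and Calabi's superminimal surfaces \cite{Ca} are of the first kind. Quaternionic matrices of a fixed non-maximal rank give examples of the second, by \cite{HO}. We show that both classes are much larger than these examples suggest, and that they behave in opposite ways.

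\medskip

The unitary case is flexible and can be solved completely in the analytic category. Write $\R^{n+2k}=\R^n\times\C^k$, with squared norm $|x|^2+2|z|^2$. Let $\varphi=(\varphi_1,\dots,\varphi_k)$ be germs of holomorphic functions at $0\in\C^n$ with $\varphi_a(0)=0$ and $\nabla\varphi_a(0)=0$. Assume that their Hessian matrices $H_a(u)$ commute with each other for every $u$. Then there are unique germs $c_{ab}$ with
\begin{equation}\label{c}
dc_{ab}=\la\nabla\varphi_a,d\nabla\varphi_b\ra,\qquad c_{ab}(0)=0,
\end{equation}
where $\la\,,\ra$ is complex bilinear. Let $M_\varphi$ be the germ at $0$ of the set of $(x,z)\in\R^n\times\C^k$ such that, for some small $u\in\C^n$,
\begin{equation}\label{weier}
x=u-\sum_b\bar z_b\,\nabla\varphi_b(u),\qquad z_a=\varphi_a(u)-\sum_b c_{ab}(u)\,\bar z_b .
\end{equation}

\begin{thm}\label{unitary}
The map $\varphi\mapsto M_\varphi$ is a bijection onto the set of germs at $0$ of real analytic submanifolds of $\R^n\times\C^k$ whose tangent space at $0$ is $\R^n$ and whose normal holonomy at $0$ is contained in $U(k)$.
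\end{thm}

\begin{cor}\label{quadratic}
Any $k$ commuting complex symmetric $n\times n$ matrices $S_a$ are the shape operators $A_{\partial/\partial\bar z_a}$ at $0$ of a semialgebraic submanifold with normal holonomy in $U(k)$. This submanifold is minimal if the $S_a$ are nilpotent. Its normal holonomy is $U(k)$ if the $k^2$ matrices $[S_a,\bar S_b]$ are linearly independent.
\end{cor}

\medskip

We turn to the quaternionic case. We say that $M$ has \emph{quaternionic normal holonomy} if its codimension is $4k\geq 8$ and $\nu M$ carries a parallel quaternionic structure $\Q$ which is not flat. Locally this means that the normal holonomy lies in $Sp(k)Sp(1)$ but not in $Sp(k)$. For a complex structure $I\in\Q_p$, let $W_I\subset\nu_pM\otimes\C$ be its $i$-eigenspace. We call such an $M$ \emph{superminimal} if
\begin{equation}\label{super}
A_wA_{w'}A_{w''}=0\qquad\text{for all } I \text{ and all } w,w',w''\in W_I .
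\end{equation}
On a complex submanifold, the product of any two such shape operators vanishes. The Ricci equation forbids this in the quaternionic case (see \eqref{heis}), so \eqref{super} is the closest possible analogue.

Let $G\neq SU(2)$ be a simply connected compact simple Lie group. Let $\s\cong\mathfrak{sp}(1)$ be the subalgebra of its highest root, let $\fl$ be the centralizer of $\s$, and write $\g=\s\oplus\fl\oplus\p$. If $K$ is the connected subgroup with Lie algebra $\s\oplus\fl$, then $G/K$ is a \emph{Wolf space} \cite{Wo}. An orthogonal $G$-module $E$ has \emph{level one} if $E=E_0\oplus V$, where $\s$ acts trivially on $E_0$ and $V$ is a sum of copies of $\HH$. We call $x\in E_0$ \emph{regular} if
\[ \ev_x:\p\to V,\qquad X\mapsto Xx, \]
is injective. The \emph{Wolf cone} $M(G,E)$ is the immersed submanifold of $E$ given by $[g,x]\mapsto gx$ on the set of $[g,x]\in G\times_KE_0$ with $x$ regular. Its codimension is $4k=\dim V-\dim\p$. We always assume that regular points exist and that $k\geq2$.

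For $G=SU(m)$ and $E=(\C^m)^b$ we obtain the complex $m\times b$ matrices of rank $m-2$, the smooth part of one of Mok's characteristic cones. For $G=Sp(m)$ and $E=(\HH^m)^b$ we obtain the quaternionic matrices of rank $m-1$.

\begin{thm}\label{existence}
Every Wolf cone has quaternionic normal holonomy and is superminimal. If $G$ is neither $SU(3)$ nor $E_8$, then $G$ has a level one module $E'$ such that, for all large $b$, the restricted normal holonomy group of $M(G,(E')^b)$ is the whole of $Sp(k)Sp(1)$.
\end{thm}

For instance, $E'=\R^7,\R^{26},\C^{27},\C^{56}$ serve for $G=G_2,F_4,E_6,E_7$, with $k=b-2$, $3b-7$, $6b-10$, $12b-16$ respectively. Different groups give different normal connections (Remark \ref{distinct}).

The converse assumes neither completeness nor homogeneity.

\begin{thm}\label{rigidity}
Let $M\subset\R^N$ be a connected superminimal submanifold with quaternionic normal holonomy. Around every point of an open dense subset, $M$ is an open part of a Wolf cone, up to a translation.
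\end{thm}

The next result is the quaternionic counterpart of the two main theorems of \cite{CDO}. The \emph{link} of a cone is its intersection with the unit sphere.

\begin{thm}\label{complete}
No superminimal submanifold of $\R^N$ with quaternionic normal holonomy is complete. In spheres, the complete connected immersed ones are, up to coverings, exactly the links of the following Wolf cones with $k\geq2$. These links are compact sphere bundles.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & $E$ & base & fibre & $k$\\ \hline
$SU(3)$ & $(\C^3)^b$ & $\C P^2$ & $S^{2b-1}$ & $b-1$\\ \hline
$Sp(2)$ & $(\R^5)^a\oplus(\HH^2)^b$ & $S^4$ & $S^{a+4b-1}$ & $a+b-1$\\ \hline
$Sp(3)$ & $(\Lambda^3_0\C^6)^b$ & $\HH P^2$ & $S^{8b-1}$ & $5b-2$\\ \hline
\end{tabular}
\end{center}
For each $k\geq2$, the second row with $a=1$ gives a compact minimal submanifold $M^{4k+4}\to S^{8k+4}$ which has restricted normal holonomy $Sp(k)Sp(1)$ and is not an orbit.
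\end{thm}

\begin{rem}
The quaternionic classification obtained here depends on \eqref{super}. Inversions preserve the normal connection but not minimality, so the condition cannot simply be dropped. We do not know whether, without it, the normal connection must still be induced from a Wolf cone. The group $Spin(9)$ is not treated.
\end{rem}

Formula \eqref{weier} has two close predecessors. Dajczer, Florit and Tojeiro \cite{DFT} construct all submanifolds with flat normal bundle from commuting real Hessians. Carlson and Toledo \cite{CT} describe generic variations of Hodge structure of weight two by commuting holomorphic Hessians, and \eqref{c} is their equation. Theorem \ref{unitary} identifies submanifolds with unitary normal holonomy as the real points of such variations. Taking real points of a holomorphic family of null planes is the idea of the Kerr theorem; see \cite{HM}, and \cite{Pa} for a related twistor construction. The proof of Theorem \ref{rigidity} uses the Codazzi equation to show that $M$ is ruled by a quaternionic family of affine subspaces. Gray's argument \cite{Gr} that quaternionic submanifolds are totally geodesic then produces the group $G$.

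\section{Preliminaries}

\subsection{Submanifolds and normal holonomy}
Our general reference is \cite{BCO}. We write $\alpha$ for the second fundamental form, $A$ for the shape operator and $d$ for the Euclidean derivative. All tensors are extended complex multilinearly. The Codazzi equation says that
\[ B_\xi(Z,X,Y):=\la(\nabla_ZA)_\xi X,Y\ra \]
is symmetric in $Z,X,Y$. The Ricci equation is
\[ \la R^\perp(X,Y)\xi,\eta\ra=\la[A_\xi,A_\eta]X,Y\ra . \]
A submanifold of a sphere and the cone over it have the same normal holonomy, and one satisfies \eqref{super} if and only if the other does. Condition \eqref{super} makes each $A_w$ nilpotent. Hence superminimal submanifolds are minimal, and in particular analytic.

\subsection{Parallel quaternionic structures}
A quaternionic structure on a vector bundle is a rank $3$ bundle $\Q$ of endomorphisms with local frames $I_1,I_2,I_3$ satisfying the quaternion relations. On Euclidean bundles we require the $I_a$ to be orthogonal.

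\begin{lemma}\label{wolfhol}
If $M$ has quaternionic normal holonomy, then its normal holonomy algebra is $\h=\h'\oplus\mathfrak{sp}(1)$ with $\h'\subset\mathfrak{sp}(k)$, and it acts as the isotropy algebra of a Wolf space. In particular $\h$ is irreducible. If $k>28$, then $\h'$ is $\mathfrak{sp}(k)$, $\mathfrak u(k)$ or $\mathfrak{so}(k)\oplus\mathfrak{sp}(1)$.
\end{lemma}

\begin{proof}
By \cite{Ol}, $\h$ is the holonomy algebra of a symmetric space of dimension $4k\geq8$, possibly with a flat factor. This space is quaternion-K\"ahler and not locally hyperk\"ahler. Hence it is irreducible, its holonomy contains $Sp(1)$, and it is a Wolf space or the dual of one \cite[Ch.~14]{Be}. The exceptional Wolf spaces have $k\leq28$.
\end{proof}

Write $R^\perp=R'+\sum_a r_aI_a$, where $R'$ commutes with $\Q$, and put $r_a(X,Y)=\la R_aX,Y\ra$. Let $W=W_{I_1}$. It is isotropic and preserved by $R'$, and $I_3=-iI_2$ on it. So the Ricci equation gives
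\begin{equation}\label{heis}
[A_w,A_{w'}]=\omega(w,w')\,P\qquad(w,w'\in W),
\end{equation}
where $P=R_2-iR_3$, and $\omega(w,w')=\la I_2w,w'\ra$ is a symplectic form on $W\cong\C^{2k}$.

The following lemma is Gray's argument.

\begin{lemma}\label{gray}
Let $\Sigma$ be a submanifold of a manifold $\mathcal G$ with a torsion-free connection. If $T\mathcal G|_\Sigma$ has a parallel quaternionic structure which preserves $T\Sigma$, then $\Sigma$ is autoparallel.
\end{lemma}

\begin{proof}
The second fundamental form $b$, with values in $T\mathcal G/T\Sigma$, is symmetric and satisfies $b(X,I_aY)=I_ab(X,Y)$. Therefore $I_1I_2\,b(X,Y)=b(I_1X,I_2Y)=I_2I_1\,b(X,Y)$, and $b=0$.
\end{proof}

\subsection{Level one modules and Wolf cones}\label{cones}
An irreducible module has level one when its highest weight takes a value at most $1$ on the coroot of the highest root. The nontrivial ones are:
\begin{itemize}
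\item $\Lambda^j\C^m$ for $SU(m)$, and the primitive parts $\Lambda_0^j\C^{2m}$ for $Sp(m)$;
\item the vector and (half-)spin modules for $Spin(m)$;
\item those of dimensions $7,26,27,56$ for $G_2,F_4,E_6,E_7$.
\end{itemize}
The group $E_8$ has none.

Choose a basis $I_1,I_2,I_3$ of $\s$ that acts by quaternion units on $V$ and on $\p$. The element $-1\in Sp(1)$ acts as $-1$ on both spaces, so $\p E_0\subset V$ and $\p V\subset E_0$. For $x\in E_0$ we have $[I_a,X]x=I_aXx$, so $\ev_x$ is $\HH$-linear. At a regular point $x$,
\[ T_xM=E_0\oplus\p x,\qquad \nu_xM=V\cap(\p x)^\perp . \]
Thus $\s$ acts on $\nu_xM$ and defines a $G$-invariant quaternionic structure $\Q$ on $\nu M$.

\begin{prop}\label{conegeom}
The structure $\Q$ is parallel. Its connection is the pull-back of the canonical connection on $G\times_K\s\to G/K$, which is not flat. Moreover $M(G,E)$ is superminimal.
\end{prop}

\begin{proof}
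Every curve in the cone has the form $g(t)x(t)$ with $X=g^{-1}g'\in\p$. Let $g\xi$ be a normal field along it, so that $\xi(t)\in V$. Then
\[ (g\xi)'=g(X\xi+\xi'),\qquad (gI_a\xi)'=g(XI_a\xi+I_a\xi'). \]
The vectors $X\xi$ and $XI_a\xi$ lie in $E_0$, so they are tangent. The projection of $V$ onto $\nu_xM$ commutes with $I_a$. Hence $gI_ag^{-1}$ is parallel, which identifies the connection of $\Q$. Its curvature on the pair $(Xx,X'x)$ is $-\mathrm{ad}\,[X,X']_\s$. For an invariant inner product on $\g$ and $0\neq X\in\p$,
\begin{equation}\label{nonflat}
\la[X,[I_a,X]],I_a\ra=|[I_a,X]|^2\neq0 ,
\end{equation}
so $\Q$ is not flat.

For $y,y'\in E_0$ and $X,X'\in\p$ we have
\begin{equation}\label{sff}
\alpha(y,y')=0,\qquad \alpha(Xx,y)=(Xy)^\perp,\qquad \alpha(Xx,X'x)=(XX'x)^\perp=0 .
\end{equation}
So $A_\xi$ exchanges $E_0$ and $\p x$, and $A_{I\xi}y=IA_\xi y$ for $I\in\Q$. Let $w\in W_I$, and let $L$ be the $i$-eigenspace of $I$ in $\p x\otimes\C$. Then $A_wE_0\subset L$. As $L$ is isotropic and $A_w$ is symmetric, $A_wL=0$. This proves \eqref{super}.
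\end{proof}

\begin{rem}\label{distinct}
If the normal holonomy is $Sp(k)Sp(1)$, then $\Q$ is determined by the normal connection. The leaf space of the kernel of the curvature of $\Q$ is locally $G/K$, and the forms $r_a$ are multiples of its K\"ahler forms. So the normal connection determines the Wolf space. In particular, the examples of Theorem \ref{existence} with $G\neq Sp(m)$ cannot be obtained from quaternionic matrices by transformations that preserve the normal connection, such as those of M\"obius and Ribaucour.
\end{rem}

\subsection{The structure of superminimal submanifolds}
In this subsection $M\subset\R^N$ has quaternionic normal holonomy and is superminimal.

\begin{lemma}\label{algebra}
At each point, $R_1,R_2,R_3$ have the same kernel $T_0$, and $\Q$ acts canonically on $T_1=T_0^\perp\subset TM$ as a quaternionic structure. Let $L\subset T_1\otimes\C$ be the $i$-eigenspace of $I_1$, and let $D=L^\perp=(T_0\otimes\C)\oplus L$. Then $\im P=L$, $\ker P=D$, and for $w\in W$
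\[ \im A_w\subset D,\qquad A_wD\subset L,\qquad A_wL=0 . \]
\end{lemma}

\begin{proof}
By \eqref{super} and \eqref{heis}, $PA_w=A_wP=0$ and $P^2=0$. Applied to the cyclic permutations of the frame, the last identity gives
\[ R_aR_b+R_bR_a=-2\delta_{ab}\Psi^2 , \]
where $\Psi\geq0$ is symmetric and commutes with the $R_a$. Put $T_0=\ker\Psi$. On $T_1$, the operator $\epsilon=-R_1R_2R_3\Psi^{-3}$ is a symmetric involution commuting with the $R_a$. The operators $I_a:=\epsilon R_a\Psi^{-1}$ are orthogonal and satisfy the quaternion relations, and this action of $\Q$ does not depend on the frame. Now $P=(I_2-iI_3)\epsilon\Psi$ on $T_1$, so $\im P=L$ and $\ker P=D$. Hence $A_wL=0$ and $\im A_w\subset D$.

Let $a_\xi$ be the compression of $A_\xi$ to $T_0$. Then $a_w$ is the map induced by $A_w$ on $D/L$, and it remains to show that it vanishes. For each $I$, the operators $a_w$ with $w\in W_I$ are nilpotent, and they commute by \eqref{heis}. Hence $[a_{I\xi},a_{I\eta}]=[a_\xi,a_\eta]$ for all $I$.

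Let $(\xi_j)$ be an orthonormal basis of the normal space. The sum $\sum_j[a_{\xi_j},a_{I_1\xi_j}]$ does not depend on the basis, and it changes sign when $\xi_j$ is replaced by $I_2\xi_j$. So it is zero. With $w_j=\xi_j-iI_1\xi_j$ this reads
\[ \sum_j[a_{w_j},a_{w_j}^*]=0 . \]
Consequently the common kernel of the $a_{w_j}$ is also killed by the adjoints $a_{w_j}^*$, and its Hermitian orthogonal complement is invariant under the $a_{w_j}$. Commuting nilpotent operators on a nonzero space have a common nonzero kernel. So this complement is zero, and $a_w=0$.
\end{proof}

By analyticity, on a connected $M$ the rank of $T_1$ is constant and positive on an open dense set. We work on this set. Put $V=\nu M\oplus T_1$, so that $\R^N=V\oplus T_0$. Let $\nabla^V$ be the connection induced on $V$ by $d$, and let $\beta_Zv$ be the $T_0$-component of $d_Zv$.

\begin{prop}\label{codazzi}
The quaternionic structure $\Q$ of $V$ is $\nabla^V$-parallel, and $\nabla^V$ and $\nabla^\perp$ induce the same connection on $\Q$. Moreover $\beta_Z=0$ for $Z\in T_0$, and $\beta_{IX}^T=I\beta_X^T$ for $X\in T_1$ and $I\in\Q$.
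\end{prop}

\begin{proof}
Fix $p$ and a local frame $I_1,I_2,I_3$ of $\Q$ which is parallel at $p$. All the identities below are at $p$. The letters $Y,Y'$ denote vectors of $L$, the letters $U,U',U''$ vectors of $D$, and $X,X',Z$ arbitrary complex tangent vectors. Let $T'\subset D$ be the sum of the images of the $A_w$, $w\in W$. By \eqref{heis}, the spaces $A_wT'$ span $L$.

Consider the tensors
\[ \Gamma_ZY=\nabla_ZY \bmod L,\qquad \gamma_Z(Y,Y')=\la\Gamma_ZY,Y'\ra,\qquad \sigma_Y(U,U')=\la\Gamma_UY,U'\ra . \]
The form $\gamma_Z$ is skew, because $L$ is isotropic. We claim that $\gamma=0$ and $\sigma=0$. Differentiating $A_wY=0$ and $\la A_wU,U'\ra=0$ gives
\begin{align}
B_w(Z,Y,X)&=-\la\Gamma_ZY,A_wX\ra,\label{B1}\\
B_w(Z,U,U')&=\la U,\Gamma_ZA_wU'\ra+\la U',\Gamma_ZA_wU\ra .\label{B2}
\end{align}

\emph{Step 1: $\sigma_Y$ is symmetric.} By the Bianchi identity, the form $r=r_2-ir_3$ satisfies $dr=0$ at $p$. Its kernel is $D$. For sections $U,U'$ of $D$ we get $0=dr(U,U',X)=-r([U,U'],X)$, so $[U,U']\in D$. Since $\sigma_Y(U,U')=-\la Y,\nabla_UU'\ra$, the assertion follows.

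\emph{Step 2: two consequences of the Codazzi equation.} By \eqref{B1}, the equality $B_w(U,Y,X)=B_w(X,Y,U)$ reads
\begin{equation}\label{mixed}
\sigma_Y(U,A_wX)=\gamma_X(Y,A_wU).
\end{equation}
By \eqref{B2},
\[ B_w(U,U',U'')=\sigma_{A_wU''}(U,U')+\sigma_{A_wU'}(U,U''). \]
This is symmetric in $U,U'$. Together with Step 1, it follows that $\sigma_{A_wU}(U',U'')$ is symmetric in all of $U,U',U''$.

\emph{Step 3: vanishing.} Take $U''=A_{w'}X$ in the last symmetry and use \eqref{mixed}. We obtain
\[ \gamma_X(A_wU,A_{w'}U')=\sigma_{A_wA_{w'}X}(U,U'). \]
The right side is symmetric in $U,U'$ and $\gamma_X$ is skew, so both sides are skew in $w,w'$. By \eqref{heis},
\begin{equation}\label{key}
\gamma_X(A_wU,A_{w'}U')=\tfrac12\,\omega(w,w')\,\sigma_{PX}(U,U').
\end{equation}
Fix $w'$. As $\dim W\geq4$, there are $w_1,w_2$ which are $\omega$-orthogonal to $w'$ and satisfy $\omega(w_1,w_2)=1$. Then
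\[ PX'=A_{w_1}(A_{w_2}X')-A_{w_2}(A_{w_1}X'), \]
and \eqref{key} gives $\gamma_X(PX',A_{w'}U')=0$. The vectors $PX'$ fill $L$, and the vectors $A_{w'}U'$ span $L$. Hence $\gamma=0$, and then $\sigma=0$ by \eqref{key}.

\emph{Step 4: conclusion.} We have shown that $\nabla_ZL\subset D$ for all $Z$, and that $\nabla_ZL\subset L$ for $Z\in D$. Also $\alpha(Z,Y)\in W$, because $\la\alpha(Z,Y),w\ra=0$ and $W$ is maximal isotropic. Finally $d_Zw=-A_wZ+\nabla^\perp_Zw$ with $\nabla_Z^\perp w\in W$. So the $i$-eigenbundle $\mathcal W=W\oplus L$ of $I_1$ on $V\otimes\C$ satisfies
\[ d_Z\mathcal W\subset\mathcal W\oplus(T_0\otimes\C)\ \text{ for all } Z,\qquad d_Z\mathcal W\subset\mathcal W\ \text{ for } Z\in D . \]
Here $I_1(p)$ is an arbitrary complex structure $I\in\Q_p$. The first inclusion gives $\nabla^VI_1=0$ at $p$, which proves the assertions about $\Q$. The second gives $\beta_Z=0$ for real $Z\in T_0$, and $\beta_{X-iIX}(v-iIv)=0$ for real $X\in T_1$ and $v\in V$. The imaginary part of the last equation is $\beta_{IX}=-\beta_XI$, that is, $\beta_{IX}^T=I\beta_X^T$.
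\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{unitary} and Corollary \ref{quadratic}}

\begin{proof}[Proof of Theorem \ref{unitary}]
Complexify $\R^n\times\C^k$ to $\C^n\times\C^k\times\C^k$, with coordinates $(x,z,w)$ and quadratic form $\la x,x\ra+2\sum z_aw_a$. The real points are given by $x\in\R^n$, $w=\bar z$. An orthogonal complex structure on $\nu M$ is the same as an isotropic subbundle $\mathcal N\subset\nu M\otimes\C$ of rank $k$, namely its $(-i)$-eigenbundle. It is parallel if and only if $\la d\zeta,\zeta'\ra=0$ for all sections $\zeta,\zeta'$ of $\mathcal N$. The standard structure of $\C^k$ corresponds to the span of the $\partial/\partial w_a$.

The exterior derivative of $\la\nabla\varphi_a,d\nabla\varphi_b\ra$ is the $2$-form $\la[H_b,H_a]\,\cdot\,,\cdot\ra$. So \eqref{c} is solvable exactly when the Hessians commute. In that case $c_{ab}+c_{ba}=\la\nabla\varphi_a,\nabla\varphi_b\ra$.

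Given $\varphi$, put
\[ F(u,w)=(u,\varphi(u),0)+\sum_bw_b\,\zeta_b(u),\qquad \zeta_b=\bigl(-\nabla\varphi_b,\,-(c_{ab})_a,\,e_b\bigr), \]
where $e_b$ is the standard basis of $\C^k$. Then
\begin{align*}
\la\zeta_a,\zeta_b\ra&=\la\nabla\varphi_a,\nabla\varphi_b\ra-c_{ab}-c_{ba}=0,\\
\la\zeta_a,d\zeta_b\ra&=\la\nabla\varphi_a,d\nabla\varphi_b\ra-dc_{ab}=0,\\
\la\zeta_a,d(u,\varphi,0)\ra&=-\la\nabla\varphi_a,du\ra+d\varphi_a=0,
\end{align*}
and therefore $\la\zeta_a,dF\ra=0$. Near $0$, the image of $F$ is a holomorphic graph $z=\Theta(x,w)$ with $\Theta(0)=0$ and $d\Theta(0)=0$. By \eqref{weier}, $M_\varphi$ is the set of its real points, given by $z=\Theta(x,\bar z)$. The implicit function theorem shows that $M_\varphi$ is an analytic submanifold with tangent space $\R^n$ at $0$. The identities above show that the $\zeta_a$ span a parallel isotropic subbundle of $\nu M_\varphi\otimes\C$. So the normal holonomy lies in $U(k)$.

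Conversely, let $M$ be a germ as in the statement, with an analytic parametrization $f$. The parallel bundle $\mathcal N$ is analytic. It has a unique frame of the form $\zeta_b=(-v_b,-(c_{ab})_a,e_b)$, and $v_b$ and $c_{ab}$ vanish at $0$. Extend $f$ and the $\zeta_b$ holomorphically to complex values of the parameters. The identities
\[ \la\zeta_a,\zeta_b\ra=\la\zeta_a,d\zeta_b\ra=\la\zeta_a,df\ra=0 \]
persist. Define $u$ and $\varphi$ by
\begin{equation}\label{inverse}
(u,\varphi,0)=f-\sum_bw_b(f)\,\zeta_b .
\end{equation}
Since $w_b(f)$ vanishes to second order at $0$, the functions $u$ are holomorphic coordinates there. The equation $\la\zeta_a,d(u,\varphi,0)\ra=0$ says that $v_a=\nabla\varphi_a$. Then $\la\zeta_a,d\zeta_b\ra=0$ is \eqref{c}, so the Hessians commute. By \eqref{inverse}, $M\subset M_\varphi$, and the two germs are equal because they have the same dimension.

If this construction is applied to $M_\varphi$, the right side of \eqref{inverse} is $F(u,0)$. So it returns the original $\varphi$, and the correspondence is injective.
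\end{proof}

\begin{proof}[Proof of Corollary \ref{quadratic}]
Along $M_\varphi$ we have
\[ TM\otimes\C\cong\mathcal N^\perp/\mathcal N\cong\mathcal N^\perp\cap\{w=0\}, \]
and the $x$-component identifies the last space with $\C^n$. Under this identification $dF$ becomes $(1-\sum\bar z_bH_b)\,du$ and $d\zeta_a$ becomes $-H_a\,du$. Hence
\[ A_{\zeta_a}=H_a\Bigl(1-\sum_b\bar z_bH_b\Bigr)^{-1}. \]
Take $\varphi_a=\frac12\la S_au,u\ra$. Then \eqref{weier} is polynomial, and $A_{\zeta_a}=S_a$ at $0$. If the $S_a$ are nilpotent, then the $A_{\zeta_a}$ are nilpotent everywhere, so $M_\varphi$ is minimal. If the $[S_a,\bar S_b]$ are independent, the Ricci equation shows that the normal curvature at $0$ spans $\mathfrak u(k)$.
\end{proof}

\begin{rem}
If $n=2m$ and $\varphi$ depends only on the variables $u_j+iu_{m+j}$, then $c=0$ and $M_\varphi$ is the graph of $\varphi$, a complex submanifold. At the other extreme, let $(\varepsilon_j)$ be a complex orthonormal basis of $\C^n$. As observed in \cite{CT}, the functions $\varphi_a=\sum_jh_{aj}(\la u,\varepsilon_j\ra)$ have commuting Hessians for arbitrary functions $h_{aj}$ of one variable.
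\end{rem}

\subsection{Proof of Theorem \ref{existence}}

\begin{proof}
The first assertion is Proposition \ref{conegeom}. For the second, let $E'=E_0'\oplus V'$ be a nontrivial level one module with the following property:
\begin{itemize}
\item[$(*)$] no nonzero $Z\in\fl$ agrees on $E_0'$ with a skew endomorphism of $E'$ that commutes with $\g$.
\end{itemize}
We show that such an $E'$ works, and then that it exists.

The maps $\ev_u:\p\to V'$, $u\in E_0'$, have no common kernel. Indeed, an element of $\p$ that kills $E_0'$ kills $V'$ too, by skew-symmetry. Their images span $V'$. Indeed, a vector of $V'$ orthogonal to all of them is killed by $\p$, hence by $\g$, and so is zero.

Let $u_1,\dots,u_m$ be a basis of $E_0'$, and let $E=E'\otimes\R^b$. The point $x=\sum_{i\leq m}u_i\otimes e_i$ is regular, and $V'\otimes e_i\subset\nu_xM$ for $i>m$. Take $b\geq m+3$ so large that $k>28$ and $k>\dim\p$.

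For $y\in E_0$, let $S_y:\nu_xM\to\p x$ be the $\HH$-linear map $\xi\mapsto A_\xi y$. The Ricci equation gives
\[ R^\perp(y,y')=S_y^TS_{y'}-S_{y'}^TS_y . \]
These operators belong to $\h'$ and have rank at most $2\dim\p<2k$.

Suppose that $\h'\neq\mathfrak{sp}(k)$. We claim that the $R^\perp(y,y')$ all commute with an $\HH$-linear orthogonal complex structure $J$ of $\nu_xM$. By Lemma \ref{wolfhol} there are two cases. If $\h'=\mathfrak u(k)$, take $J$ in its centre. If $\h'=\mathfrak{so}(k)\oplus\mathfrak{sp}(1)$, acting on $\R^k\otimes\R^4$, then every element with a nonzero second component has rank at least $2k$. So the $R^\perp(y,y')$ lie in $\mathfrak{so}(k)$, and we take $J$ in the second summand.

Give $\p$ the inner product pulled back by $\ev_x$, and put $C(u,u')=\ev_u\ev_{u'}^T$. Let $i\neq j$ be larger than $m$, and let $e_{ij}$ denote the matrix units. By \eqref{sff},
\[ R^\perp(u\otimes e_i,u'\otimes e_j)=C(u,u')\otimes e_{ij}-C(u',u)\otimes e_{ji}. \]
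As $u,u'$ vary, the images of these operators span $V'\otimes\mathrm{span}(e_i,e_j)$, so $J$ preserves this space. Taking intersections, $J$ preserves each $V'\otimes e_i$ with $i>m$. Let $J_i$ be the induced complex structure of $V'$. Then
\[ J_i\,\ev_u\ev_{u'}^T=\ev_u\ev_{u'}^TJ_j . \]
The images of the $\ev_{u'}^T$ span $\p$. So for every $X\in\p$ there is $X'\in\p$ with $J_i(Xu)=X'u$ for all $u\in E_0'$.

Extend $J_i$ by zero on $E_0'$. The operators $[J_i,X]$ and $X'$ are skew, exchange $E_0'$ and $V'$, and agree on $E_0'$. Hence they are equal. So $J_i$ normalizes $\p$, and therefore $\g=\p+[\p,\p]$. It follows that $J_i=Z+c$, where $Z\in\g$ and $c$ is skew and commutes with $\g$. We have $Z\in\fl$, since $J_i$ commutes with $\s$. We have $Z\neq0$, since otherwise $J_i(Xu)=XJ_iu=0$ for all $X$ and $u$. But $Z=-c$ on $E_0'$, contradicting $(*)$. Thus $\h'=\mathfrak{sp}(k)$.

It remains to find $E'$. If $Z$ violates $(*)$, then $[Z,\fl]$ acts trivially on $E_0'$. So $(*)$ holds whenever $\fl$ is semisimple and acts faithfully on $E_0'$. This covers the following cases.
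\begin{itemize}
\item For $G_2,F_4,E_6,E_7$, take $E'=\R^7,\R^{26},\C^{27},\C^{56}$. Then $\fl=\mathfrak{su}(2)$, $\mathfrak{sp}(3)$, $\mathfrak{su}(6)$, $\mathfrak{so}(12)$ acts nontrivially on $E_0'=\R^3,\R^{14},\C^{15},\C^{32}$.
\item For $Sp(m)$ with $m\geq2$, take any $E'$ containing $\HH^m$. Here $\fl=\mathfrak{sp}(m-1)$.
\item For $Spin(m)$ with $m\geq7$, take the sum of the vector module and the spin module. Here $\fl=\mathfrak{so}(m-4)\oplus\mathfrak{su}(2)$. The first summand acts faithfully on the vector part of $E_0'$, and the second on its spin part.
\end{itemize}
For $SU(m)$ with $m\geq4$, take $E'=\C^m\oplus\Lambda^2\C^m$. Since $\mathfrak{su}(m-2)$ acts faithfully on $E_0'$, an element $Z$ violating $(*)$ is central in $\fl\cong\mathfrak u(m-2)$. It acts as $i(m-2)t$ on $\C^2$ and as $-2it$ on $\C^{m-2}$, for some real $t$. So it acts as $2i(m-2)t$ and $-4it$ on the summands $\Lambda^2\C^2$ and $\Lambda^2\C^{m-2}$ of $E_0'$. A skew endomorphism commuting with $\g$ is a complex scalar on $\Lambda^2\C^m$. Hence $t=0$, and $(*)$ holds.
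\end{proof}

\subsection{Proof of Theorem \ref{rigidity}}

\begin{proof}
We work on the open dense set of Proposition \ref{codazzi}. Let $\mathcal G$ be the manifold of affine subspaces of $\R^N$ of dimension $\dim T_0$. It is an affine symmetric space of the Euclidean group, whose symmetry at $\Pi$ is the orthogonal reflection in $\Pi$. The tangent space at $\Pi$ is the space $\mathfrak m_\Pi$ of infinitesimal motions reversed by this reflection. Restriction to $\Pi$ identifies $\mathfrak m_\Pi$ with the space of affine maps from $\Pi$ to its normal space $V_\Pi$.

Parallel transport for the canonical connection along a curve $\Pi(t)$ is induced by the motions $g(t)$ with $g'g^{-1}\in\mathfrak m_{\Pi(t)}$. Their linear parts restrict to the parallel transport of the bundle $V_\Pi$ for the connection induced by $d$.

Consider the map $\Pi:M\to\mathcal G$, $\Pi(p)=p+T_0(p)$, for which $V_{\Pi(p)}=V_p$. Its derivative in the direction $Z$ is the affine map
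\[ d\Pi(Z):\ q\longmapsto Z^V-\beta_Z^T(q-p), \]
where $Z^V$ is the $V$-component of $Z$. By Proposition \ref{codazzi}, $\ker d\Pi=T_0$, and $d\Pi(IX)=I\circ d\Pi(X)$ for $X\in T_1$. So the image of $\Pi$ is locally a submanifold $\Sigma$. Along the fibres of $\Pi$, the space $V$ is constant and $\Q$ is parallel, so $\Q$ descends to $\Sigma$. Acting by composition, it is a parallel quaternionic structure on $T\mathcal G|_\Sigma$ which preserves $T\Sigma$. By Lemma \ref{gray}, $\Sigma$ is autoparallel.

Fix $p$, and write $\Pi=\Pi(p)$ and $\p=T_\Pi\Sigma\subset\mathfrak m_\Pi$. By \cite[Ch.~XI, \S4]{KN}, $\p$ is a Lie triple system, and near $\Pi$ the submanifold $\Sigma$ is the orbit of the group generated by $\p$. Let $\s\cong\mathfrak{sp}(1)$ be the algebra of rotations that fix $\Pi$ pointwise and act on $V_p$ by $\Q_p$. Then $[I,X]=I\circ X$ on $\Pi$, for $I\in\s$ and $X\in\p$. Thus $\p$ is a sum of copies of $\HH$ as an $\s$-module.

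For $X,X'\in\p$, the curvature of $V$ is the restriction of the linear part of $-[X,X']$. It normalizes $\Q$, and its $\Q$-component is $\sum r_a(X,X')I_a$. This has two consequences. First, $[\p,\p]$ normalizes $\s$. Second, $\p$ contains no nonzero translation, because the $r_a$ are nondegenerate on $T_1\cong\p$. Hence
\[ \g=\bigl(\s+[\p,\p]\bigr)\oplus\p \]
is a Lie algebra, invariant under the reflection in $\Pi$. It is perfect, since $[\s,\p]=\p$.

Let $\mathfrak t$ be the ideal of translations in $\g$. It is invariant under the reflection and meets $\p$ trivially. So it consists of translations along $\Pi$, and these commute with $\s$. Also $[\mathfrak t,\p]\subset\mathfrak t\cap\p=0$. Thus $\mathfrak t$ is central. The quotient $\g/\mathfrak t$ is a perfect subalgebra of $\mathfrak{so}(N)$, so it is compact and semisimple. Since $\g$ is perfect, the Levi decomposition gives $\mathfrak t=0$. Therefore $\g$ generates a compact group, which fixes a point. This point is fixed by $\s$, so it lies in $\Pi$. We take it as the origin.

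As $\s$ is an ideal of $\s+[\p,\p]$, we have $\g=\s\oplus\fl\oplus\p$, where $\fl$ is the centralizer of $\s$. The adjoint module of $\s$ occurs only once in $\g$, so $\s$ lies in a single simple ideal. This ideal contains $\p=[\s,\p]$, so it is all of $\g$. The eigenvalues of $\mathrm{ad}\,I_1$ are $0,\pm i,\pm2i$, and the last two are simple. For a Weyl chamber whose closure contains $I_1$, the $\pm 2i$-eigenspaces are therefore the highest and lowest root spaces. So $\s$ is the subalgebra of the highest root.

Finally, $E=\R^N=\Pi\oplus V_p$ is a level one module with $E_0=\Pi$. The point $p$ is regular, because $\ev_p(d\Pi(X))=X$ for $X\in T_1$. Every $q\in M$ near $p$ lies in $\Pi(q)=gE_0$ for some $g$ near the identity. So a neighbourhood of $p$ in $M$ is contained in $M(G,E)$, and both have dimension $\dim E_0+\dim\p$.
\end{proof}

\subsection{Proof of Theorem \ref{complete}}

\begin{proof}
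Let $M\subset\R^N$ be superminimal. Choose the origin so that $M$ is a Wolf cone near $p$. For $t$ near $1$, the curve $t\mapsto tp$ is a geodesic of $M$, and $t^2\|\alpha\|^2$ is a nonzero constant along it. If $M$ were complete, this would hold for all $t$ by analyticity. That is impossible at $t=0$.

\medskip

Now let $M\subset S^{N-1}$ be complete and superminimal, and apply the proof of Theorem \ref{rigidity} to the cone over $M$. The radial direction lies in $T_0$, so every $\Pi(q)$ contains $0$. Hence $\p$ and $\s$ fix $0$, and no translation is needed. So $M$ agrees near some point $p$ with the link of a Wolf cone $M(G,E)$.

We claim that every unit vector of $E_0$ is regular. Otherwise, let $x(t)$ be a great circle in $E_0$ with $x(0)=p$, and let $t_0>0$ be the first time at which $x(t_0)$ is not regular. On $[0,t_0)$ this curve is a geodesic of the link. By analyticity, $\|R^\perp\|^2$ has the same values along it as along the corresponding geodesic of $M$. Since $M$ is complete, these values are bounded on $[0,t_0)$.

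Choose $0\neq X\in\p$ with $Xx(t_0)=0$. The tangent vectors $Xx(t)$ and $[I_1,X]x(t)=I_1Xx(t)$ tend to $0$ as $t\to t_0$. By \eqref{nonflat}, the curvature of $\Q$ on this pair is a nonzero constant. This contradiction proves the claim.

Conversely, whenever all nonzero vectors of $E_0$ are regular, the link is the compact immersed submanifold $G\times_KS(E_0)$, where $S(E_0)$ is the unit sphere. It is superminimal by Proposition \ref{conegeom}. Two complete connected analytic immersed submanifolds with a common open piece have the same universal cover, immersed in the same way \cite[Ch.~VI, \S6]{KN}. So it remains to list the modules for which every nonzero $x\in E_0$ is regular. This condition holds for $E$ if and only if it holds for each irreducible summand, and it excludes trivial summands.

\emph{The group $SU(3)$.} Here $\p\cong\HH$, so the $\HH$-linear map $\ev_x$ is injective unless $x$ is fixed by $G$. This gives the first row.

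\emph{The groups $Sp(m)$, $m\geq2$.} The group $K$ is transitive on the unit sphere of $\p$, so it is enough to test $X\in\p\cap\mathfrak{sp}(2)\cong\HH$. As before, such an $X\neq0$ kills $x\in E_0$ if and only if $Sp(2)$ fixes $x$. So we need the modules $\Lambda^j_0\C^{2m}$, $1\leq j\leq m$, without $Sp(2)$-fixed vectors.

Let $S^l$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $l$. The Lefschetz decomposition is $\Lambda\C^{2m}=\bigoplus_j\Lambda_0^j\C^{2m}\otimes S^{m-j}$. The $Sp(2)$-fixed part of $\Lambda\C^{2m}$ is $S^2\otimes\Lambda\C^{2m-4}$. Thus $\Lambda_0^j\C^{2m}$ has a fixed vector exactly when $S^{m-j}$ occurs in $S^2\otimes S^l$ for some $0\leq l\leq m-2$. This fails only for $(m,j)=(2,1),(2,2),(3,3)$. These cases give the second and third rows.

\emph{The remaining groups.} If $G=G_2$, put $\g_1=\g$. Otherwise the long roots contain a subsystem of type $A_3$, so $\s$ is a root subalgebra of some $\g_1\cong\mathfrak{su}(4)$ in $\g$. In both cases $\dim(\p\cap\g_1)=8$. An irreducible $\g_1$-summand of $E$ is one of $\R$, $\R^7$, $\C^4$, $\R^6$. Each of these meets $E_0$ nontrivially and meets $V$ in dimension at most $4$. So it contains a nonzero vector of $E_0$ that is not regular.

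\medskip

For the last assertion, let $G=Sp(2)$ and $E=\R^5\oplus(\HH^2)^k$. Write $\HH^2=\HH_+\oplus\HH_-$, where $\s$ fixes $\HH_+$. Then $E_0=\R v\oplus\HH_+^k$ for a unit vector $v\in\R^5$. At the point $v$, the tangent space of the cone is $\R^5\oplus\HH_+^k$ and the normal space is $\HH_-^k$.

The group $Sp(k)$ of $G$-equivariant isometries of $(\HH^2)^k$ acts on the cone, fixes this point, and acts on $\HH_-^k$ as the centralizer of $\Q$. It normalizes the normal holonomy algebra, so $\h'$ is an ideal of $\mathfrak{sp}(k)$. By Lemma \ref{wolfhol}, $\h'\neq0$. Hence $\h'=\mathfrak{sp}(k)$.

An element of $G$ that exchanges $\HH_+$ and $\HH_-$ maps $-v$ to $v$. It produces a second sheet of the cone through $v$, with tangent space $\R^5\oplus\HH_-^k$. So the link has self-intersections with distinct tangent spaces, and it is not an orbit.
\end{proof}

\end{document}
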